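\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cp}{\mathbb{CP}}
\newcommand{\eps}{\varepsilon}
\newcommand{\me}{\mathrm{e}}
\newcommand{\mi}{\mathrm{i}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dv}{div}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem*{mainthm}{Main Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title{Embedded Contact-Stationary Legendrian Submanifolds\\ of $\Sph^{2n+1}$ with Any Number of Handles}
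\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Legendrian submanifold of $\Sph^{2n+1}$ is called contact-stationary if it is critical for volume among Legendrian submanifolds. This paper shows that for all $n\ge2$ and $b\ge1$, the connected sum of $b$ copies of $\Sph^1\times\Sph^{n-1}$ has infinitely many non-congruent, non-minimal, contact-stationary Legendrian embeddings in $\Sph^{2n+1}$, and that so does its non-orientable counterpart. For surfaces this settles the question of topological type: a closed surface has a contact-stationary Legendrian embedding in $\Sph^5$ exactly when its Euler characteristic is even, and a non-minimal one exactly when in addition it is not a sphere. The examples are obtained by joining adjacent sheets of a long closed cylinder with small non-minimal necks.
\end{abstract}

\tableofcontents

\section{Introduction and Statement of Results}

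\subsection{Background}

\paragraph{Hamiltonian stationary cones.}
Oh \cite{oh} initiated the study of Lagrangian submanifolds that are critical for volume under Hamiltonian deformations. Schoen and Wolfson \cite{sw} showed that conical singularities arise when one minimizes area among Lagrangian surfaces, and classified the relevant cones in $\C^2$. A Lagrangian cone in $\C^{n+1}$ is Hamiltonian stationary precisely when its link in $\Sph^{2n+1}$ is a contact-stationary Legendrian submanifold. A basic question about such singularities is therefore which closed manifolds occur as links.

\paragraph{Known examples.}
Butscher \cite{but} glued necklaces of equatorial spheres to obtain embedded, non-minimal, contact-stationary copies of $\Sph^1\times\Sph^{n-1}$ in every dimension. He recorded the existence of contact-stationary surfaces of higher genus in $\Sph^5$, beyond the minimal ones, as an open question. Other non-minimal examples come from integrable systems in genus one \cite{hr}, from real quadrics and torus actions \cite{mir,mp,lw}, and from twisted products \cite{clu,hk2}. The twisted products give infinitely many topological types when $n\ge3$, each with a circle factor.

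The smooth closed surfaces of higher genus constructed so far are, to the author's knowledge, all minimal. Haskins and Kapouleas \cite{hk1} found immersed ones of every odd genus and of genus four, and they have announced analogous minimal constructions in higher dimensions (see \cite{hk2}). Heller, Ouyang and Pedit \cite{hop} recently found the first embedded ones, of genus $\frac12(d-1)(d-2)$ for all large $d$. These results give no example of genus two, no embedded example for most genera, and no non-minimal example of higher genus.

\subsection{The Main Theorem}

\paragraph{Statement.}
Let $M_b^+$ be the connected sum of $b$ copies of $\Sph^1\times\Sph^{n-1}$. Let $M_b^-$ be the connected sum of $b$ copies of the mapping torus of a reflection of $\Sph^{n-1}$.

\begin{mainthm}
For every $n\ge2$ and $b\ge1$, each of $M_b^+$ and $M_b^-$ admits a sequence of smooth, non-minimal, contact-stationary Legendrian embeddings into $\Sph^{2n+1}$ whose volumes tend to infinity.
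\end{mainthm}

The topological type obtained in \cite{but} is $M_1^+$. In dimension two the Main Theorem leaves out no possible type.

\begin{cor}
A closed connected surface $\Sigma$ has a contact-stationary Legendrian embedding in $\Sph^5$ if and only if its Euler characteristic is even. It has a non-minimal one if and only if its Euler characteristic is even and non-positive.
\end{cor}

\begin{proof}
A Legendrian immersion trivializes $(T\Sigma\otimes\C)\oplus\C$. Hence $w_1^2=0$, and $w_1^2$ is the Euler characteristic modulo two. The sphere embeds as an equator. It carries no non-zero harmonic one-form, so all its contact-stationary immersions are minimal. The remaining surfaces of even Euler characteristic are the $M_b^\pm$.
\end{proof}

Taking cones gives non-minimal Hamiltonian stationary cones in $\C^{n+1}$ with an isolated singularity and link $M_b^\pm$. The Hopf projection gives non-minimal Hamiltonian stationary immersions of $M_b^\pm$ into $\cp^n$. Nothing is claimed here about which genera occur for \emph{minimal} links, and the list $M_b^\pm$ is not exhaustive when $n\ge3$.

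\paragraph{The idea of the construction.}
The starting point is an explicit closed cylinder of length comparable to a large integer $N$, whose sheets pass one another at distances of order $1/N$. Two adjacent, almost parallel sheets are joined by a neck. A Lawlor neck cannot do this, because its ends are transverse. Instead, a Hamiltonian stationary neck is used along which the gradient of the Lagrangian angle has a small flux $c>0$. This neck acts on the cylinder as a pair of opposite point forces that pull the two sheets together, and $c$ is chosen so that the remaining gap equals the height of the neck.

There are three difficulties. The non-minimal neck must be shown to be non-degenerate. The linearized operator of the cylinder has eigenvalues of order $N^{-2}$, and conservation laws are needed to reduce the resulting loss to one power of $N$. Finally, when $n\le3$ the sheets move by as much as their spacing, so that embeddedness depends on the arithmetic of the cylinder and on the shape of a Green's function.

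\paragraph{Relation to earlier methods.}
Joining nearly parallel sheets by necks, and describing the result by a Green's function, is the idea of the doubling constructions for minimal surfaces \cite{ky,kap}. The cylinders are those of Mironov \cite{mir}; see also \cite{lw}. The necks follow the evolving quadric ansatz of Lawlor \cite{law} and Joyce \cite{joy}, and the rotationally symmetric ones appear in \cite{acr,ac}. The normal coordinates, and the use of the first variation along Killing fields to remove a cokernel, are taken from \cite{but}.

\section{Geometric Preliminaries}

\subsection{The Equation and Its Linearization}

Write $z=(z_0,\dots,z_n)\in\C^{n+1}$, and give $\Sph^{2n+1}$ the contact form $\alpha=\Im\sum\bar z_j\dif z_j$. The Legendrian angle of a Legendrian immersion $X$ is $\Theta=\arg\det(X,\partial_1X,\dots,\partial_nX)$ modulo $\pi$. The mean curvature vector is $\vec H=J\nabla\Theta$, and $X$ is contact-stationary if and only if
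\[
\Phi:=\Delta\Theta=0 .
\]
See \cite{clu}. The same statements hold for Lagrangian submanifolds of $\C^n$.

The \emph{Hamiltonian} of a Legendrian variation $\dot X$ is $U=\frac12\alpha(\dot X)$. At a solution, the linearization of $\Phi$ is a formally self-adjoint operator $\cJ$ acting on $U$. Oh's second variation formula \cite{oh} states that for compactly supported $U$,
\begin{equation}\label{eq:oh}
\int U\cJ U=\int(\Delta U)^2-2(n+1)|\nabla U|^2-2\langle\mathrm{II}(\nabla U,\nabla U),\vec H\rangle+\langle\nabla U,\nabla\Theta\rangle^2 .
\end{equation}
In $\C^n$ the second term is absent. Hamiltonians of holomorphic Killing fields lie in $\ker\cJ$.

Let $q$ be a real Hermitian quadratic form on $\C^{n+1}$, with Euclidean gradient $\bar\nabla q$. The field $\mi\bar\nabla q$ is Killing, so its tangential part has divergence $\langle\mi\bar\nabla q,\vec H\rangle=\langle\nabla q,\nabla\Theta\rangle$. Thus every Legendrian immersion satisfies the conservation law
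\begin{equation}\label{eq:cons}
q\,\Phi=\dv\big(q\nabla\Theta-(\mi\bar\nabla q)^\top\big).
\end{equation}

\subsection{Normal Coordinates}\label{sec:coords}

A unitary basis $p,E_1,\dots,E_n$ of $\C^{n+1}$ determines coordinates $(x,y,u)$ near $p$ by
\[
z=\me^{\mi(2u-x\cdot y)}\Big(\sqrt{1-|x|^2-|y|^2}\;p+\sum(x_j+\mi y_j)E_j\Big).
\]
In these coordinates $\alpha=2(\dif u-y\cdot\dif x)$. The \emph{graph} of a function $u(x)$ will mean the Legendrian submanifold $\{(x,\nabla u(x),u(x))\}$, and $\Phi[u]$ denotes $\Phi$ on this graph. A variation of graphs has Hamiltonian $\dot u$.

The Hopf projection is $(x,y,u)\mapsto x+\mi y$. The K\"ahler form of $\cp^n$ becomes $\omega=\sum\dif x_j\wedge\dif y_j$, and its metric $\hat g$ is Euclidean up to $O(|x|^2+|y|^2)$. The function $\Phi$ equals $\dv\omega(\cdot,\vec H)$, computed on the Lagrangian projection in the metric $\hat g$. This last expression makes sense for any metric and depends smoothly on it.

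\subsection{Quadric Cylinders and Their Deformations}\label{sec:cyl}

Let $(t,\sigma)\in\R\times\Sph^{n-1}$, let $e_1,\dots,e_n$ be the standard basis of $\R^n$, and fix a H\"older exponent $\beta\in(0,1)$. \emph{All functions from now on are even in each of $\sigma_2,\dots,\sigma_n$}, or in each of $x_2,\dots,x_n$ in normal coordinates.

Put $V=\operatorname{span}\{\sigma_1^2,\dots,\sigma_n^2\}$, and let $\Pi$ be the $L^2(\Sph^{n-1})$-projection onto $V^\perp$. Decompose a function $v(t,\sigma)$ as
\[
v=f+\tfrac12\sum B_j(t)\sigma_j^2,\quad f=\Pi v,\qquad\text{and set}\qquad\|v\|=\|f\|_{C^{4,\beta}}+\|B'\|_{C^{3,\beta}} .
\]
Extend $f(t,\cdot)$ to $\R^n\setminus\{0\}$ with homogeneity two. Given $a\in(0,\infty)^n$ and $v$ with $\|v\|$ small, put $A_j=a_jt+B_j$ and $\zeta_j=\sigma_j+\mi\partial_jf$, and define
\begin{equation}\label{eq:X}
X_v=\frac Z{|Z|},\qquad
Z=\Big(\me^{-\mi t}\big(\textstyle\sum A_j'|\zeta_j|^2+2\partial_tf\big)^{1/2},\ \me^{\mi A_1}\zeta_1,\dots,\me^{\mi A_n}\zeta_n\Big).
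\end{equation}
Euler's identity gives $\Im\sum\bar\zeta_j\dif\zeta_j=2\partial_tf\,\dif t$, so $X_v$ is Legendrian. Note that $t=-\arg z_0$, and that adding a constant to $B$ only rotates $X_v$ by a diagonal unitary matrix.

Denote the cylinder $X_0$ by $\Lambda_a$. It is invariant under $\diag(\me^{-\mi t},\me^{\mi a_1t},\dots,\me^{\mi a_nt})$, and its angle is $(\sum a_j-1)t$ plus a constant. The Killing field $\partial_t$ is orthogonal to the slices $\{t\}\times\Sph^{n-1}$, so $t$ is harmonic. Hence $\Lambda_a$ is contact-stationary, and it is minimal exactly when $\sum a_j=1$.

\paragraph{The case $b=1$.}
Let $N$ be odd. Take $a_j=1+1/N$ for $j<n$, and take $a_n=1+1/N$ or $a_n=1+1/(2N)$. Two points with the same image have $t'-t=2\pi i$ with $i\in\Z$, and $\me^{2\pi\mi\,ia_j}$ is real only if $N$ divides $i$. So $\Lambda_a$ is an embedded copy of $M_1^+$ or $M_1^-$ respectively, with volume of order $N$. This is the known case $b=1$ of the Main Theorem. Henceforth $g:=b-1\ge1$ is fixed.

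\paragraph{Structure of the equation.}
Write $\Phi(v)$ for $\Phi$ on $X_v$. Its linearization at zero is
\[
\cL v=\cJ\big(v/(1+\textstyle\sum a_j\sigma_j^2)\big).
\]
Let $\dif t\,\dif V_v$ be the volume element of $X_v$. Define, slice by slice,
\[
M_vS=\Big(\Pi S,\ \Big(\int_{\Sph^{n-1}}|z_j\circ X_v|^2\,S\,\dif V_v\Big)_{j=1}^n\Big).
\]
On $\Lambda_a$ the function $|z_j|^2$ is $\sigma_j^2$ times a positive function that is independent of $j$. Hence $M_0$ is invertible. Also $M_v=M_0+O(\|v\|)$ on $C^{0,\beta}$.

By \eqref{eq:cons}, the second component of $M_v\Phi(v)$ is the $t$-derivative of a vector of fluxes through the slice. These fluxes (in $C^{1,\beta}$) and $\Pi\Phi(v)$ (in $C^{0,\beta}$) are smooth functions of $(f,B')$ that are local in $t$. Taylor's theorem gives
\begin{equation}\label{eq:struct}
M_v\Phi(v)=M_0\cL v+\big(Q_1(v),\partial_tQ_2(v)\big),\qquad\|Q_1\|_{C^{0,\beta}}+\|Q_2\|_{C^{1,\beta}}\le C\|v\|^2 .
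\end{equation}

\section{The Legendrian Handle Attachment Procedure}\label{sec:neck}

This section is local. It shows how to join a graph to its image under the reflection $\iota(x,y,u)=(-x,y,-u)$, an isometry that reverses the signs of $\alpha$ and $\Phi$.

\subsection{The Hamiltonian Stationary Necks}

Let $0\le\kappa<n$, and let $\rho$ be close to $\mathbf 1=(1,\dots,1)$ with $\prod\rho_j=1$. For $s\in\R$ put
\[
r_j=\sqrt{\rho_j+s^2},\quad P=\prod r_j,\quad
m=\frac{|s|\,(1+\kappa s^2/2)}{\sqrt{P^2-(1+\kappa s^2/2)^2}},\quad
\phi_j(s)=\int_0^s\frac m{r_j^2}.
\]
The radicand is $s^2$ times a polynomial in $s^2$ with positive coefficients, so $m$ is smooth and positive. The \emph{neck} of scale $\eps$ is the immersion of $\R\times\Sph^{n-1}$ into $\C^n$ given by
\begin{equation}\label{eq:neck}
x_j=\eps r_j\sin\phi_j\;\sigma_j,\qquad y_j=\eps r_j\cos\phi_j\;\sigma_j .
\end{equation}
The reflection $\iota$ acts on it by $s\mapsto-s$. The case $\kappa=0$ is the Lawlor neck.

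\begin{lemma}\label{lem:neck}
The neck is Lagrangian and Hamiltonian stationary in the Euclidean metric.
\end{lemma}

\begin{proof}
Take $\eps=1$ and use the congruent immersion $(z_j\sigma_j)$, where $z_j=r_j\me^{\mi\phi_j}$. The number $\bar z_jz_j'=s+\mi m=:\ell\me^{\mi\psi}$ does not depend on $j$. So $\partial_s$ is Hermitian-orthogonal to the slices, the immersion is Lagrangian, and $\Theta=\psi+\sum\phi_j$. With $\Omega=\sum\sigma_j^2/r_j^2$, one has $|\partial_s|^2=\ell^2\Omega$, and the volume element is $\ell P\Omega\,\dif s\,\dif\sigma$. Hence $\Delta\Theta=0$ if $P\Theta'/\ell$ is constant. The definition of $m$ says that $P\sin\psi=1+\kappa s^2/2$. Since $P'\sin\psi=P\cos\psi\sum\phi_j'$, differentiation gives $P\Theta'\cos\psi=\kappa s=\kappa\ell\cos\psi$. Thus $P\Theta'/\ell=\kappa$.
\end{proof}

\begin{lemma}\label{lem:match}
There is $\kappa_*\in[0,n)$, positive exactly when $n\ge3$, with the following property. For small $c>0$ and small $K=\diag(K_1,\dots,K_n)$ there are $\eps,\kappa,\rho$, continuous in $(c,K)$, such that $\cot\phi_j(1/\eps)=K_j$ for all $j$. As $(c,K)\to0$,
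\[
\eps\to0,\qquad(\kappa,\rho)\to(\kappa_*,\mathbf1),\qquad\phi_j(1/\eps)\to\pi/2,\qquad\kappa\eps^{n-2}/c\to1 ,
\]
and $c\log(1/\eps)\to\pi/2$ if $n=2$.
\end{lemma}

\begin{proof}
Let $n\ge3$. At $\rho=\mathbf1$ the common value $\phi_j(\infty)$ has positive $\kappa$-derivative. It equals $\pi/(2n)$ at $\kappa=0$, where $\Theta$ is constant, and it diverges as $\kappa\to n$. Define $\kappa_*$ by $\phi_j(\infty)=\pi/2$. A variation $\dot\rho$ with $\sum\dot\rho_j=0$ fixes $P$ and $m$ to first order, so it changes $\phi_j(\infty)$ by $-\dot\rho_j\int_0^\infty m(1+s^2)^{-2}$. Therefore $(\kappa,\rho)\mapsto\phi(\infty)$ is a local diffeomorphism at $(\kappa_*,\mathbf1)$. The maps $(\kappa,\rho)\mapsto\phi(1/\eps)$ converge to it in $C^1$. Set $\eps^{n-2}=c/\kappa_*$ and apply the inverse function theorem.

If $n=2$, set $\kappa_*=0$, $\kappa=c$ and $\eps=\me^{-\lambda/c}$. Then
\[
m=(1+cs^2/2)\big(\rho_1+\rho_2-c+(1-c^2/4)s^2\big)^{-1/2},
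\]
and as $c\to0$,
\[
\phi_j(1/\eps)\longrightarrow\frac\lambda2+\int_0^\infty\frac{\dif s}{(\rho_j+s^2)\sqrt{\rho_1+\rho_2+s^2}}
\]
in $C^1$ as functions of $(\lambda,\rho)$ near $(\pi/2,\mathbf1)$. The integral equals $\pi/4$ at $\rho=\mathbf1$, and the limit map is again a local diffeomorphism.
\end{proof}

The \emph{model neck} $\cN_*$ is the one with $(\eps,\kappa,\rho)=(1,\kappa_*,\mathbf1)$. It is embedded, because $|\phi_j|<\pi/2$ on it.

\paragraph{The end of the neck as a graph.}
Take the parameters of Lemma \ref{lem:match} and put
\[
r=\eps\sqrt{1+s^2},\qquad e(r)=c\int_r^2\tau^{1-n}\dif\tau .
\]
For $s\ge0$ the derivative $\phi_j'$ is comparable to $(1+s)^{1-n}$ if $n\ge3$, and to $c(1+s)^{-1}+(1+s)^{-3}$ if $n=2$. In the latter case $\eps^2/r^2\le Ce(r)$, since $e(\eps)$ is comparable to one. So in all dimensions, for $r\le1/2$, the difference $\phi_j(1/\eps)-\phi_j(s)$ is comparable to $e(r)$. Its derivatives with respect to $\log(1+s)$ are $O(e(r))$.

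The quantity $(r_j\sin\phi_j)'=(s\sin\phi_j+m\cos\phi_j)/r_j$ lies between positive constants on $[0,1/\eps]$. Thus $0<s\le1/\eps$ is graphical over $x$, and $|x|$ is comparable to $r$ for $s\ge1$. The Legendrian lift with $u=0$ at $s=0$ is the graph of $\frac12Kx\cdot x+F(x)$, where $F$ is even, $F(0)=0$, and
\[
\partial_jF=(\cot\phi_j-K_j)\,x_j .
\]
The function $F$ increases with $s$, and $\nabla F=0$ on $s=1/\eps$. Its constant value there is the \emph{height} $H$. It follows that $0\le F\le H$, and that for $s\ge1$ and $r\le1/2$,
\begin{equation}\label{eq:F}
x\cdot\nabla F\ge C^{-1}e(r)r^2,\qquad|\nabla^iF|\le C_i\,e(r)r^{2-i}\quad(i\ge1).
\end{equation}
Also $H$ is comparable to $\int_\eps^1e(r)r\,\dif r$. Hence $H\to0$ as $c\to0$, and
\begin{equation}\label{eq:H}
H+\eps\le Cc\quad(n\le3),\qquad H\ge C^{-1}\big(\eps^2+c\log(1/c)\big)\quad(n\ge4).
\end{equation}
Finally, $\phi_j'$ is asymptotic to $\frac\kappa2s^{1-n}$ when $s$ is comparable to $1/\eps$. So as $(c,K)\to0$,
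\begin{equation}\label{eq:Flim}
\frac{\nabla F}c\longrightarrow\frac x2\int_{|x|}^1\tau^{1-n}\dif\tau\qquad\text{locally uniformly on }0<|x|<1 .
\end{equation}

\subsection{The Jacobi Fields of the Model Neck}

Let $\cJ_*$ be the Euclidean Jacobi operator of $\cN_*$. Let $C^{k,\beta}_\gamma$ be the weighted H\"older space in which $|\nabla^if|\le Cr^{\gamma-i}$. On each end, $\cJ_*$ is asymptotic to the Euclidean bi-Laplacian, whose indicial roots are $l$, $l+2$, $2-n-l$ and $4-n-l$ for integers $l\ge0$.

The following facts will be used \cite{lm,mar}. If $\gamma$ is not an indicial root, then $\cJ_*:C^{4,\beta}_\gamma\to C^{0,\beta}_{\gamma-4}$ is Fredholm, and its range is the annihilator of the kernel at weight $4-n-\gamma$. The kernel is unchanged as the weight moves through an interval free of indicial roots.

\begin{prop}\label{prop:nondeg}
For $\gamma=\frac92-n$, the operator $\cJ_*:C^{4,\beta}_\gamma\to C^{0,\beta}_{\gamma-4}$ is surjective on functions that are odd in $s$.
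\end{prop}

\begin{proof}
It must be shown that an odd Jacobi field of weight $-1/2$ vanishes. If $n=2$ then $\cJ_*=\Delta^2$, and two applications of the maximum principle suffice.

Let $n\ge3$. When $n\ge5$ there is no indicial root in $(4-n,0)$, so in every case the Jacobi field has some weight less than $(4-n)/2$. Multiplying it by cut-offs at radii tending to infinity therefore gives functions on which the form \eqref{eq:oh} tends to zero. One may assume that the field is $f(s)$ times a spherical harmonic of degree $l$. Put $\lambda=l(l+n-2)$.

Use the notation of the proof of Lemma \ref{lem:neck}, and let a dot denote the arclength derivative along the curve $r\me^{\mi\phi}$. Then $\dot r=\cos\psi$ and $r\dot\phi=\sin\psi$. Put $\varkappa=r\dot\Theta=\kappa_*r^{2-n}$. The ratio
\[
\frac{\varkappa}{\sin\psi}=\frac{\kappa_*(1+s^2)}{1+\kappa_*s^2/2}
\]
moves monotonically from $\kappa_*$ to $2$ on $s\ge0$. Hence $0<\varkappa<n\sin\psi$, and the function $\Upsilon=\varkappa\big(2(n-1)\sin\psi-\varkappa\big)$ is positive. With $D_\lambda f=\ddot f+(n-1)\dot r\dot f/r-\lambda f/r^2$, formula \eqref{eq:oh} becomes
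\[
I_\lambda(f)=\int\Big[(D_\lambda f)^2+\Upsilon\frac{\dot f^2}{r^2}-2\lambda\varkappa\sin\psi\,\frac{f^2}{r^4}\Big]r^{n-1}.
\]

Suppose $f_0$ solves the Euler--Lagrange equation of $I_\lambda$ and $\eta$ has compact support. Subtracting the vanishing bilinear expression $I_\lambda(f_0,f_0\eta^2)$ gives
\begin{equation}\label{eq:ground}
I_\lambda(f_0\eta)=\int\Big[\big(D_\lambda(f_0\eta)-\eta D_\lambda f_0\big)^2+\Big(\Upsilon\frac{f_0^2}{r^2}-2f_0D_\lambda f_0\Big)\dot\eta^2\Big]r^{n-1}.
\end{equation}
For $l=0,1,2$, such solutions are supplied by constants, translations and unitary rotations:
\[
f_0=1,\quad r\sin\phi,\quad r^2,\qquad\text{with}\qquad D_\lambda f_0=0,\quad\frac\varkappa r\cos(\phi+\psi),\quad-2\varkappa\sin\psi .
\]
In each case $f_0D_\lambda f_0\le0$. To see this for $l=1$, note that on $s\ge0$ the angle $\phi+\psi$ lies in $(0,\pi)$ and equals $\pi/2$ at $s=0$ and at infinity. Its derivative has the sign of $\varkappa/\sin\psi-(n-1)$. This is monotone with limit $3-n\le0$, so it cannot pass from negative to positive. Hence $\phi+\psi\ge\pi/2$.

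The quotient $f/f_0$ is smooth, even for $l=1$, because $f$ is odd. Applying \eqref{eq:ground} to the cut-offs of $f$ shows that $f/f_0$ is constant. Since $f$ decays, $f=0$.

For $l\ge3$ and compactly supported $f$, integration by parts gives
\[
-\int r^{n-3}fD_0f=\int r^{n-3}\big(\dot f^2-2f\dot f\dot r/r\big)\ge-\int r^{n-5}f^2 .
\]
Therefore
\[
I_\lambda(f)-I_{2n}(f)\ge(\lambda-2n)\int\big(\lambda+2n-2-2\varkappa\sin\psi\big)f^2r^{n-5}\ge0,
\]
and the argument for $l=2$ applies again.
\end{proof}

\subsection{Attaching the Neck}

Let $\chi(s)$ be an even cut-off function with values in $[0,1]$, equal to $0$ for $|s|\le2$ and to $1$ for $|s|\ge3$.

\begin{prop}\label{prop:attach}
Given $r_0,C_0>0$, there are constants $r_1\ll r_0$ and $C$ with the following property. Suppose that $\|u-u(0)\|_{C^{4,\beta}(B_{r_0})}\le C_0$, that $\nabla u(0)=0$, and that $K=\nabla^2u(0)$ and $c>0$ are sufficiently small. Then the neck of Lemma \ref{lem:match} has a Legendrian perturbation $\cN$ in $\{|x|\le2r_1\}$, invariant under $\iota$ and under sign changes of the coordinates with $j\ge2$, such that:
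\begin{enumerate}
\item The part $s\ge3$ of $\cN$ is the graph of $u-u(0)+F+w$, where $\|w\|_{C^{4,\beta}_{9/2-n}}\le Cc$.
\item On the half $s\ge0$ one has $\Phi=\chi\Phi[u]$.
\item As $(c,K)\to0$, the rescaling of $\cN$ by $(x/\eps,y/\eps,u/\eps^2)$ converges in $C^3$ on compact sets to the lift of $\cN_*$.
\end{enumerate}
Moreover $w$ depends continuously on $(c,u)$ in the local $C^4$ topologies.
\end{prop}

\begin{proof}
Choose an invariant field of Lagrangian planes transverse to the neck, normal for $|s|\le1$ and vertical for $|s|\ge2$. The corresponding affine planes form a Lagrangian foliation of a tubular neighbourhood. By \cite{wei}, such a foliation identifies the neighbourhood canonically and symplectically with a neighbourhood of the zero section of the cotangent bundle, taking leaves to fibres. An odd function $w$ with $r^{-1}|\nabla w|+|\nabla^2w|$ small thus determines an $\iota$-invariant Legendrian perturbation. On $s\ge2$ this simply adds $w$ to the graphing function. After rescaling by $1/r$, the construction has uniform bounds on each dyadic piece of the neck. Write $\Psi(w)$ for $\Phi$ on the perturbation, computed with $\hat g$.

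Let $w_0=\chi\big(u-u(0)-\frac12Kx\cdot x\big)$ and $\mathcal E=\Psi(w_0)-\chi\Phi[u]$ on $s\ge0$, and extend them as odd functions. Then $w_0$ is bounded in $C^{4,\beta}_3$. The claim is that
\begin{equation}\label{eq:err}
|\mathcal E|\le Ce(r)/r ,
\end{equation}
together with the corresponding scale-invariant H\"older bound.

Rescale a dyadic piece by $1/r$. Both $w_0$ and the deviation of $\hat g$ from the Euclidean metric then have size $O(r)$. For bounded $s$ this proves \eqref{eq:err}, by Lemma \ref{lem:neck} and because $e(r)$ is comparable to one there. For $s\ge3$, let $\Phi_{\tau,\tau'}$ be $\Phi$ on the graph of $\frac12Kx\cdot x+\tau w_0+\tau'F$, with the deviation of the metric multiplied by $\tau$. Then $\Phi_{0,0}=\Phi_{0,1}=0$, so by \eqref{eq:F},
\[
\mathcal E=\Phi_{1,1}-\Phi_{1,0}=\int_0^1\!\!\int_0^1\partial_\tau\partial_{\tau'}\Phi_{\tau,\tau'}=O\big(r^{-2}\cdot r\cdot e(r)\big).
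\]
This proves \eqref{eq:err}. With $\gamma=\frac92-n$ it gives $\|\mathcal E\|_{C^{0,\beta}_{\gamma-4}}\le Cc$.

Identify the neck with $\eps\cN_*$ by means of $(s,\sigma)$. Proposition \ref{prop:nondeg} provides a right inverse $\mathcal R$ of $\cJ_*$ on odd functions, whose norm is unchanged by scaling. Choose its range to be the functions orthogonal to finitely many fixed compactly supported functions. Let $\chi_0$ be a cut-off equal to $1$ for $r\le3r_1$ and to $0$ for $r\ge4r_1$. Consider the equation
\begin{equation}\label{eq:inner}
w=-\mathcal R\Big(\chi_0\big[\mathcal E+\Psi(w_0+w)-\Psi(w_0)-\cJ_*w\big]\Big).
\end{equation}

Up to a diagonal rotation, a rescaled dyadic piece of the neck is determined by the functions $r_j/\sqrt{1+s^2}$ and $\sqrt{1+s^2}\,\phi_j'$. These converge to those of $\cN_*$ uniformly in $s$, with all scale-invariant derivatives. So the Euclidean Jacobi operator of the neck converges to $\cJ_*$ in the weighted operator norm. On the ball $\|w\|_{C^{4,\beta}_\gamma}\le Cc$, the rescaled size of $w$ is at most $Ccr^{5/2-n}\le C(c+\eps^{1/2})$ on the support of $\chi_0$. The right side of \eqref{eq:inner} therefore has Lipschitz constant $Cr_1+o(1)$ on this ball.

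Fix $r_1$ small. The contraction mapping theorem gives a unique solution in the ball, and properties 1--3 follow. If the data converge in $C^4$, then any subsequential limit of the solutions lies in the ball and satisfies the limiting equation and orthogonality conditions. Uniqueness then gives continuity.
\end{proof}

\paragraph{The force exerted by the neck.}
Let $\chi_1$ be a radial cut-off, equal to $1$ near $|x|\le r_1$ and supported in $|x|<2r_1$. Define
\begin{equation}\label{eq:S}
W=\chi_1\,(F-H+w),\qquad
S=\begin{cases}\Phi[u]-\Phi[u+W]&r_1\le|x|\le2r_1,\\0&\text{otherwise.}\end{cases}
\end{equation}
Then $\|S\|_{C^{0,\beta}}\le Cc$. If the \emph{closing condition} $u(0)=H$ holds, then the graph of $u+W$ joins $\cN$ to the graph of $u$. On the half $s\ge0$ of the resulting submanifold,
\begin{equation}\label{eq:glued}
\Phi=\chi\cdot\big(\Phi[u]-S\big).
\end{equation}

\begin{lemma}\label{lem:force}
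Suppose $(c,K)\to0$, and $u-u(0)$ converges in $C^4$ to a function with minimal graph. Along a subsequence, $W/c\to W_\infty$ in $C^4_{\mathrm{loc}}(B_{r_0}\setminus\{0\})$ and $S/c\to S_\infty$ uniformly. As distributions on the limiting graph,
\[
S_\infty+\cJ W_\infty=-|\Sph^{n-1}|\,\delta_0 .
\]
\end{lemma}

\begin{proof}
Convergence follows from the H\"older bounds. Away from the origin the identity is the limit of \eqref{eq:S} and of property 2. On the limiting graph $\cJ=\Delta(\Delta+2(n+1))$, and the metric is Euclidean up to $O(|x|^2)$. Near the origin, $\nabla W_\infty$ is the field in \eqref{eq:Flim} plus $O(|x|^{7/2-n})$, with the corresponding bounds on derivatives. Hence the radial derivative of $\Delta W_\infty$ is $-|x|^{1-n}(1+o(1))$. All other boundary terms in Green's formula on a small sphere tend to zero.
\end{proof}

\section{The Initial Configurations}

\subsection{The Frequencies of a Quadric Cylinder}

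The cylinders to be used have $a$ close to $a_*=(1/n,\dots,1/n)$. Let $\hat\cL(\xi)$ be the operator on $\Sph^{n-1}$ obtained from $\cL$ by replacing $\partial_t$ with $\mi\xi$. The cylinder $\Lambda_{a_*}$ is minimal, with metric $\frac1n\dif t^2+\frac n{n+1}\dif\sigma^2$. So at $a_*$, on spherical harmonics of degree $l$,
\begin{equation}\label{eq:symbol}
\hat\cL(\xi)^{-1}=\frac1{2n^2}\left[\frac1{\xi^2+\omega_*^2(\mu_l^2-1)}-\frac1{\xi^2+\omega_*^2\mu_l^2}\right],\qquad
\omega_*^2=\frac{2(n+1)}n,\quad\mu_l^2=\frac{l(l+n-2)}{2n}.
\end{equation}

\begin{lemma}\label{lem:res}
For $a$ near $a_*$ there is a real-analytic function $\omega_0(a)>0$ with $\omega_0(a_*)=\omega_*$ such that, with $\omega_1=1+a_1$,
\[
\hat\cL(\xi)^{-1}=\frac R{\xi^2}+\frac{R_0}{\xi^2-\omega_0^2}+\frac{R_1}{\xi^2-\omega_1^2}+E(\xi)
\]
on $L^2(\Sph^{n-1})$, for $\xi$ in a fixed strip about $\R$. The function $E$ is even, holomorphic and uniformly $O((1+|\xi|)^{-2})$. The operators $R,R_0,R_1,E(\xi)$ are continuous in $a$. Furthermore:
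\begin{enumerate}
\item $R$ has range in $V$, and $RS$ depends only on the second component of $M_0S$.
\item $R_1S=0$ whenever $\int z_0\bar z_1S\,\dif V_0=0$ on the slice $t=0$.
\item $\omega_0(a',\dots,a')^2=1+2na'-n(n-2)a'^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Ellipticity with a parameter \cite{av} gives $\hat\cL(\xi)^{-1}=O(|\xi|^{-4})$ for large $\xi$ in a strip, uniformly in $a$. By \eqref{eq:symbol}, the real characteristic values at $a_*$ are $0$ (for $l=0,2$), $\pm\omega_*$ (for $l=0$) and $\pm(n+1)/n$ (for $l=1$). The last four are distinct. They are simple, because $\sigma_1$ is the only harmonic of degree one with the required parity.

By the operator form of Rouch\'e's theorem \cite{gs}, total multiplicity inside a small contour is stable under perturbation. So each simple value persists as a unique simple value, analytic in $a$. The operator $\cL$ is real. It also commutes with $t\mapsto-t$, which is induced by complex conjugation. Hence $\hat\cL$ is even and the four values remain real.

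The Jacobi fields $\Re z_0\bar z_1$ and $\Im z_0\bar z_1$ identify $\omega_1$. By \eqref{eq:cons} they annihilate the range of $\cL$. The range of $\hat\cL(\omega_1)$ has codimension one and is killed by $R_1$, which gives statement 2.

The structure found in Section \ref{sec:cyl} gives $M_0\hat\cL(\xi)=D(\xi)\mathcal K(\xi)D(\xi)$. Here $\mathcal K$ is polynomial in $\xi$, and $D(\xi)$ is the identity on $V^\perp$ and multiplication by $\mi\xi$ on the $n$-dimensional component. By \eqref{eq:symbol}, $\mathcal K(0)$ is invertible at $a_*$, so $\mathcal K(\xi)$ is invertible for $(a,\xi)$ near $(a_*,0)$. Together with evenness, this gives the form of the pole at zero and statement 1.

Finally, for $a=(a',\dots,a')$ the metric is a product with $|\partial_t|^2=a'$. For the unit vector $e=\partial_t/\sqrt{a'}$, one computes $\dif\Theta(e)=(na'-1)/\sqrt{a'}$ and $\langle\mathrm{II}(e,e),Je\rangle=(a'-1)/\sqrt{a'}$. Statement 3 follows by applying \eqref{eq:oh} to functions of $t$.
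\end{proof}

\subsection{Choosing the Cylinders}

Given $a$ and positive integers $k,N$, put
\[
T=\frac{2\pi N}g,\qquad h=\frac{\pi}{N(1+a_1)},\qquad L=2\pi k-h .
\]
One handle will be attached in each period $T$. Its two feet will differ by $L$ in the variable $t$, and by $h$ along a Hopf fibre.

\begin{lemma}\label{lem:param}
Fix $\vartheta\in(0,2\pi)$ and a parity. There is a sequence of triples $(a,k,N)$ such that:
\begin{enumerate}
\item $a\to a_*$, $\sum a_j>1$, $k\to\infty$ and $k/\log N\to0$.
\item $g$ divides $k$, $\gcd(N,2k)=1$, $Na_j\in\Z$ and $N(1+a_1)\in g\Z$.
\item $a_1=\dots=a_{n-1}$, and $2k_ja_j-1/N\in\Z$, where $k_j=k$ for $j<n$ and $k_n$ is a proper divisor of $k$. The integer $m_j=2ka_j-k/(k_jN)$ is odd for $j<n$ and has the given parity for $j=n$.
\item $\omega_0(a)L\to1$ and $\omega_0(a)T\to\vartheta$ modulo $2\pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Three integers $J,\nu,N$ are chosen in turn, each very large compared with the previous ones.

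Let $J$ be a multiple of $g$. Put $k'=n^2J$, $m'=2nJ+1$ and $a'=m'/(2k')=1/n+1/(2k')$. Then $\gcd(m',2k')=1$. By Lemma \ref{lem:res}, the number $\omega'=\omega_0(a',\dots,a')$ satisfies
\[
(2k'\omega')^2=(4n^2J+n)^2-2n(n-1)(2nJ+1)^2 .
\]
This quadratic in $J$ has distinct roots. An integer polynomial whose values at all large integers are squares is the square of a polynomial \cite[Part VIII]{ps}. So there are arbitrarily large $J\in g\Z$ for which $\omega'$ is irrational. Fix one.

Let $d\in\{1,2\}$, and take $\nu\equiv1+d\pmod{2k'}$ with $\nu\equiv1\pmod{m'}$. The choice of $d$ fixes the parity of $\nu$. Put $k=\nu k'$ and $m''=m'(\nu-d)$. Then $m''\equiv m'\pmod{2k'}$ and $\gcd(m'',2k)=1$. Let
\[
a^\infty=\big(a'(1-d/\nu),\dots,a'(1-d/\nu),a'\big).
\]
Taylor expansion gives $k\omega_0(a^\infty)=\nu k'\omega'+\text{const}+o(1)$ as $\nu\to\infty$. Since $\omega'$ is irrational, $\nu$ can be chosen large with $2\pi k\,\omega_0(a^\infty)$ as close to $1$ modulo $2\pi$ as desired.

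Finally take $N$ with $(m''+2k)N\equiv-1\pmod{2kg}$, which is possible because $g$ divides $k$. Put $k_n=k'$ and $a_j=a_j^\infty+1/(2k_jN)$. Statements 2 and 3 hold, with $m_j=m''$ for $j<n$ and $m_n=\nu m'$. One has $\omega_0(a)T=\omega_0(a^\infty)T+O(1/k')$. As $N$ runs through its progression, $\omega_0(a^\infty)T$ advances in steps of $4\pi k\,\omega_0(a^\infty)$, which is as close to $2$ modulo $2\pi$ as desired. Since $2$ is an irrational multiple of $\pi$, there are arbitrarily large $N$ for which $\omega_0(a^\infty)T$ is as close to $\vartheta$ as desired. Also $\omega_0(a)L\to2\pi k\,\omega_0(a^\infty)$ as $N\to\infty$. Letting $J\to\infty$ gives statements 1 and 4.
\end{proof}

From now on $o(1)$ refers to this sequence, constants are uniform along it, and only sufficiently late terms are considered. The value of $\vartheta$ is fixed in Section \ref{sec:emb}.

\subsection{Symmetries}

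Put $\iota_1=-1$ and $\iota_j=-(-1)^{m_j}$ for $j\ge2$, so that $\prod\iota_j=(-1)^{m_n}$. Define
\[
\iota(z)=(\bar z_0,\iota_1\bar z_1,\dots,\iota_n\bar z_n),\qquad\iota(t,\sigma)=(-t,\iota_1\sigma_1,\dots,\iota_n\sigma_n).
\]
Call a function $v$ \emph{symmetric} if it is $T$-periodic and $v\circ\iota=-v$. For such $v$ the function $B$ is odd, so $\|\cdot\|$ is a norm. Also $X_v\circ\iota=\iota\circ X_v$, and $\Phi(v)$ is symmetric. Translation by $T$ rotates $X_v$ by a diagonal matrix whose $g$-th power is the identity, so $X_v$ is defined on $(\R/2\pi N\Z)\times\Sph^{n-1}$.

The \emph{feet} are the points $(L/2,e_1)$ and $(-L/2,-e_1)$ and their translates by $T\Z$. Since $\omega_1L=\pi(2k+m_1)$ is an odd multiple of $\pi$, the images of these two points under $X_0$ have the form $\me^{\pm\mi h/2}p$ with $\iota(p)=p$. The sheets through them are called the \emph{upper} and \emph{lower} sheets.

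\section{The Linear Analysis}

Define even $T$-periodic functions by the following formulas on $|t|\le T$:
\begin{gather*}
\Gamma(t)=-\frac{|t|}2\Big(1-\frac{|t|}T\Big),\qquad
\Gamma_0(t)=-\frac{\sin\omega_0|t|+\cot(\omega_0T/2)\cos\omega_0t}{2\omega_0},\\
\Gamma_1(t)=-\Big(1-\frac{2|t|}T\Big)\frac{\sin\omega_1|t|}{2\omega_1}.
\end{gather*}
Here $\omega_1T\in2\pi\Z$ by Lemma \ref{lem:param}. Their Fourier transforms over a period, at $\xi\in\frac{2\pi}T\Z$, are $\xi^{-2}$, $(\xi^2-\omega_0^2)^{-1}$ and $(\xi^2-\omega_1^2)^{-1}$ wherever these are finite. The functions $\Gamma'$, $\Gamma_0$ and $\Gamma_1$ are uniformly bounded. The inverse Fourier transform $\check E$ of $E$ decays exponentially in operator norm, as one sees by shifting the contour. Let $\cG$ be convolution over one period with the kernel
\begin{equation}\label{eq:kernel}
\Gamma(t)R+\Gamma_0(t)R_0+\Gamma_1(t)R_1+\sum_{i\in\Z}\check E(t+iT).
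\end{equation}

Let $q$ be the restriction of $\Re z_0\bar z_1$ to $\Lambda_a$. It is symmetric. For symmetric $S$, let $\bar S=S-\lambda q$ be the projection of $S$ orthogonal to $q$ in $L^2(\Lambda_a)$. Finally put
\[
\theta(t)=\Gamma(t-L/2)-\Gamma(t+L/2).
\]
This function is odd and $T$-periodic. Its slope is $1-L/T$ on $[-L/2,L/2]$ and $-L/T$ on the rest of the period. In particular its oscillation is at most $L$, and $\theta(L/2)=L/2+o(1)$.

\begin{prop}\label{prop:lin}
If $S\in C^{0,\beta}$ is symmetric, then $v=\cG\bar S$ is symmetric and $\cL v=\bar S$. The following estimates hold.
\begin{enumerate}
\item If $M_0S=(Q_1,\partial_tQ_2)$ with $Q_2$ periodic, then $\|v\|_{C^{4,\beta}}\le CT\big(\|Q_1\|_{C^{0,\beta}}+\|Q_2\|_{C^{1,\beta}}\big)$.
\item If $S$ is supported where $t$ is within distance $1$ of $\pm L/2+T\Z$, then
\[
\|v\|+\sup\Big|v-\theta(t)\,R\!\int_{L/2-1}^{L/2+1}\!S\,\dif t\Big|\le C\|S\|_{C^{0,\beta}} .
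\]
\end{enumerate}
\end{prop}

\begin{proof}
The kernel is even and commutes with sign changes of $\sigma$, so $v$ is symmetric. The function $\bar S$ is orthogonal to $\Re z_0\bar z_1$ by construction, and to $\Im z_0\bar z_1$ and the $|z_j|^2$ by parity. By Lemma \ref{lem:res}, its Fourier coefficient at $0$ is killed by $R$, and those at $\pm\omega_1$ are killed by $R_1$. So $\hat\cL(\xi)^{-1}$, applied to any one Fourier coefficient, is holomorphic at the corresponding frequency. Its value there is the Fourier coefficient of $v$. Hence $\cL v=\bar S$.

The last three terms of \eqref{eq:kernel} are bounded, and $Rq=0$. Their contribution to $\sup_t\|v(t,\cdot)\|_{L^2}$ is therefore at most $C\int_0^T\|S(t,\cdot)\|_{L^2}\dif t$. In case 1, $RS=\partial_t\big(RM_0^{-1}(0,Q_2)\big)$. The derivative can be moved onto $\Gamma$, and $\Gamma'$ is bounded. Interior Schauder estimates then give the result.

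In case 2, the integrals of $RS$ near $L/2$ and $-L/2$ are opposite. As $\Gamma$ is uniformly Lipschitz, $\Gamma*RS$ differs from the stated multiple of $\theta$ by $O(\|S\|_{C^0})$. On each unit interval, $v$ is thus within $O(\|S\|_{C^0})$ in $L^2$ of a $t$-independent element of $V$. Such elements lie in $\ker\cL$ and do not affect $(f,B')$, so the Schauder estimates again finish the proof.
\end{proof}

\section{The Non-Linear Analysis}

\subsection{Coupling the Neck to the Cylinder}

Let $c_+=C_*/(kN)$, where the constant $C_*$ is chosen below. The essential point is that
\[
c_+T\longrightarrow0 .
\]
Let $0<c\le c_+$, and let $v$ be symmetric with $\|v\|\le C_1c$ for a fixed $C_1$. Then $|B|=o(1)$ everywhere.

On the curve $\sigma=e_1$ one has $z_2=\dots=z_n=0$ and $\arg z_1=a_1t+2v+O(c^3)$. So there is a unique $t_+$ near $L/2$ at which $z_1/z_0$ is imaginary, and
\[
t_+=\frac L2-\frac{2v(L/2,e_1)}{1+a_1}+O(c).
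\]
Write $X_v(t_+,e_1)=\me^{\mi(\pi k-t_+)}p$, where $p=(p_0,\mi p_1,0,\dots,0)$ with $p_0,p_1$ real. Take normal coordinates at $p$ with $E_1=(\mi p_1,p_0,0,\dots,0)$ and, for $j\ge2$, with $E_j$ equal to $\mi^{m_j}$ times the unit vector of the $z_j$-axis. Then $\iota(p)=p$ and $\iota(E_j)=-E_j$, so $\iota$ is the reflection of Section \ref{sec:neck}.

In these coordinates the upper sheet is the graph of a function $u$ with $\nabla u(0)=0$. Since $A_j(t_+)=\pi m_j/2+o(1)$, one has $\nabla^2u(0)=o(1)$. Up to a rotation the sheet converges to a piece of $\Lambda_{a_*}$. Hence Proposition \ref{prop:attach} applies, with $r_0$ and $C_0$ depending only on $n$. Moreover $2u(0)=\pi k-t_+$, that is,
\begin{equation}\label{eq:u0}
4(1+a_1)\,u(0)=\frac\pi N+4v(L/2,e_1)+O(c).
\end{equation}

Pull the function $S$ of \eqref{eq:S} back to the cylinder and extend it to a symmetric function $S(c,v)$. It satisfies $\|S\|_{C^{0,\beta}}\le Cc$, with $C$ independent of $C_1$ and $C_*$. By \eqref{eq:glued}, the system to be solved is
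\[
\Phi(v)=S(c,v),\qquad u(0)=H .
\]

Let $d_l$ be the dimension of the space of all spherical harmonics of degree $l$ on $\Sph^{n-1}$. Let $P_l$ be the zonal harmonic with $P_l(e_1)=1$, so that $|\Sph^{n-1}|\delta_{e_1}=\sum d_lP_l$.

\subsection{The Proof of the Main Theorem}

The next theorem gives everything in the Main Theorem except embeddedness.

\begin{thm}\label{thm:exist}
For all sufficiently late terms of the sequence there are $c\in(0,c_+]$ and a symmetric $v$ with $\|v\|\le Cc$, such that $u(0)=H$ and attaching the $g$ necks to $X_v$ yields a smooth, non-minimal, contact-stationary Legendrian immersion $\Lambda$. Its domain is $M^+_{g+1}$ if $m_n$ is even and $M^-_{g+1}$ if $m_n$ is odd. Its volume tends to infinity. Furthermore
\begin{equation}\label{eq:asym}
v=\cG\bar S+o(c)\ \text{ in }C^{4,\beta},\qquad v=c\,\theta(t)Y(\sigma)+O(c),
\end{equation}
where $Y\in V$ and $Y\to-C_n(d_2P_2-1)$ for a constant $C_n>0$.
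\end{thm}

Since $d_2\ge2$ and $P_2(e_j)=-1/(n-1)$ for $j\ge2$, this means that
\begin{equation}\label{eq:signs}
\lim Y(e_1)<0,\qquad\lim Y(e_j)>0\quad(j\ge2).
\end{equation}

\begin{proof}
\emph{Step 1: a fixed point.} Let $0<c_-<c_+$. The set of pairs $(c,v)$ with $c_-\le c\le c_+$ and $v$ symmetric with $\|v\|\le C_1c$ is convex, and it is compact in $\R\times C^4$. Define
\[
S'=M_0^{-1}\big(M_vS-(Q_1(v),\partial_tQ_2(v))\big),\qquad\tilde v=\cG\overline{S'} .
\]
Let $\tilde c$ be the point of $[c_-,c_+]$ nearest to $c+u(0)-H$. By \eqref{eq:struct} and Proposition \ref{prop:lin},
\[
\|\tilde v\|\le Cc+CTC_1^2c^2\le C_1c
\]
if $C_1=2C$. So $(c,v)\mapsto(\tilde c,\tilde c\,\tilde v/c)$ maps the set to itself. It is continuous, by Proposition \ref{prop:attach} and interpolation with the uniform H\"older bounds. Schauder's theorem gives a fixed point, at which $\tilde c=c$ and $\tilde v=v$.

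\smallskip\emph{Step 2: asymptotics.} Since $M_0^{-1}M_vS=S+O(c^2)$ and $Tc^2=o(c)$, Proposition \ref{prop:lin} gives \eqref{eq:asym} with $Y=c^{-1}R\int_{L/2-1}^{L/2+1}S\,\dif t$. Now apply Lemma \ref{lem:force}. The term $\cJ W_\infty$ does not contribute to the limit of $Y$, because $R\hat\cL(0)=0$. By \eqref{eq:symbol}, at $a_*$ the operator $2n^2R$ is the projection onto degree two minus the projection onto degree zero. So every subsequential limit of $Y$ is $-C_n(d_2P_2-1)$, where $1/C_n$ is $2n^2$ times the constant volume density of $\Lambda_{a_*}$.

\smallskip\emph{Step 3: the closing condition.} Equation \eqref{eq:u0} becomes
\begin{equation}\label{eq:close}
4(1+a_1)\,u(0)=\frac\pi N+2cL\,Y(e_1)+O(c).
\end{equation}
By \eqref{eq:signs}, if $C_*$ is a large enough constant, then $c=c_+$ would give $u(0)<0\le H$ and hence $\tilde c<c$. If $c_-$ is chosen small enough for each term of the sequence, then $c=c_-$ would give $u(0)>H$ and hence $\tilde c>c$. So $c$ is interior and $u(0)=H$. The neck and its images under the period rotation can therefore be attached, giving a closed Legendrian immersion $\Lambda$.

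\smallskip\emph{Step 4: the cokernel.} The fixed point satisfies $\cL v=S'-\lambda q$ for some $\lambda$. By \eqref{eq:struct}, $\Phi(v)=S-\lambda\tilde q$ with $\tilde q=M_v^{-1}M_0q=q+o(1)$. By \eqref{eq:glued}, $\Phi=-\lambda\chi\tilde q$ on $\Lambda$, where $\chi=1$ away from the necks. On $\Lambda$ one also has $\Re z_0\bar z_1=q+o(1)$. Integrating \eqref{eq:cons} gives
\[
0=\int_\Lambda\Re(z_0\bar z_1)\,\Phi=-\lambda\,(1+o(1))\int_{\Lambda_a}q^2 .
\]
Thus $\lambda=0$ and $\Lambda$ is contact-stationary. Locally it is the graph of a $C^{4,\beta}$ solution of a quasilinear elliptic equation with smooth coefficients, so it is smooth.

\smallskip\emph{Step 5: geometry and topology.} The volume is comparable to $N$. The period of $\dif\Theta$ along the closed curve $\sigma=e_n$ is the same as on $\Lambda_a$, namely $2\pi N(\sum a_j-1)\ne0$. So $\Lambda$ is not minimal.

The domain is $\Sph^1\times\Sph^{n-1}$ with $g$ congruent handles, attached by maps isotopic to linear ones. The involution $\iota$ reverses the orientation of the neck and exchanges its feet. So an orientation of the cylinder extends over the handle exactly when $\iota$ reverses it too, that is, when $\prod\iota_j=1$. This happens when $m_n$ is even. Otherwise the domain is $M_1^+\#M_g^-\cong M_{g+1}^-$.
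\end{proof}

The fact that $\lambda=0$ shows that the coefficient of $q$ in $S-\bar S$ is $O(c^2)$, so $v=\cG S+o(c)$ as well. Two more consequences will be needed. They follow from \eqref{eq:close}, \eqref{eq:H} and $k=o(\log N)$:
\begin{align}
n\le3:&\qquad\pi/N=2cL\,|Y(e_1)|+O(c);\label{eq:low}\\
n\ge4:&\qquad cL=o(1/N),\qquad\eps=O(N^{-1/2}),\qquad H=(1+o(1))\,h/4.\label{eq:high}
\end{align}

\subsection{Embeddedness of the Solutions}\label{sec:emb}

\paragraph{A Green's function.}
Let $n\in\{2,3\}$ and put $\varpi=\sqrt{(n+1)/(2n)}$. Define even functions by the following formulas on $\tau\ge0$:
\begin{gather*}
G_0=\tau-\sin\tau,\qquad G_1=-\frac{\sin\varpi\tau}\varpi-\frac{\me^{-\mu_1\tau}}{\mu_1},\qquad G_2=-\tau-\me^{-\tau},\\
G_l=\frac{\me^{-\tau\sqrt{\mu_l^2-1}}}{\sqrt{\mu_l^2-1}}-\frac{\me^{-\mu_l\tau}}{\mu_l}\qquad(l\ge3).
\end{gather*}
Then $G_l(\omega_*t)/(2\omega_*)$ is a convolution kernel for the bracket in \eqref{eq:symbol}. For $l\ge3$ the function $G_l$ is positive and decreasing on $\tau\ge0$, and $G_l(0)=O(l^{-3})$. So
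\[
\cD_\pm(\tau)=\sum_{l\ge0}d_l\big(G_l(0)-(\pm1)^lG_l(\tau)\big)
\]
is continuous, and it is smooth for $\tau\ne0$. A \emph{double zero} of a function is a point where it vanishes together with its derivative.

\begin{lemma}\label{lem:green}
$\cD_-(0)<0$, and neither $\cD_+$ nor $\cD_-$ has a double zero in $2\pi\Z\setminus\{0\}$.
\end{lemma}

\begin{proof}
Up to a positive factor, $\cD_-(0)$ equals
\[
-\frac{d_1}{\sqrt{n-1}}+\sum_{l\ge3\text{ odd}}d_l\left(\frac1{\sqrt{(l-2)(l+n)}}-\frac1{\sqrt{l(l+n-2)}}\right).
\]
If $n=2$, then $d_l=2$ for $l\ge1$, and the sum is less than $2\sum\big(\frac1{l-2}-\frac1l\big)=2$. If $n=3$, then $d_l=2l+1$, and the $l$-th term is at most
\[
\frac{2l+1}{\sqrt{l(l+1)}}\cdot\frac3{(l-2)(l+3)}\le\frac3{\sqrt2}\cdot\frac3{(l-2)(l+3)} .
\]
Since $(l-2)(l+3)\ge l^2-1$ for $l\ge5$, the sum is at most $\frac3{\sqrt2}\big(\frac12+\frac38\big)$. In both cases $\cD_-(0)<0$.

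Let $\tau=2\pi i$ with $i\ge1$. The exponential terms of $\cD_\pm'(\tau)$ are bounded in total by
\[
d_1\me^{-2\pi\mu_1}+d_2\me^{-2\pi}+\sum_{l\ge3}d_l\me^{-2\pi\sqrt{\mu_l^2-1}}<0.09+0.01+0.02 .
\]
Hence $\cD_\pm'(\tau)\ge d_2-d_1|\cos\varpi\tau|-0.12$. This is positive if $n=3$. It is also positive if $n=2$ and $i=1$, because $|\cos\sqrt3\pi|<0.7$. If $n=2$ and $i\ge2$, the terms of $\cD_\pm$ with $l\ge3$ are non-negative, and the others give
\[
\cD_\pm(\tau)\ge\tau-6-4/\sqrt3-4\me^{-\tau/2}>0.\qedhere
\]
\end{proof}

Put $\kappa_0=(1-\cos1)\cot(\vartheta/2)-\sin1$, which takes every real value as $\vartheta$ varies. By Sard's theorem, $\vartheta$ can be fixed so that $\kappa_0$ is a regular value of both functions $\cD_\pm/(1-\cos\tau)$ on $\R\setminus2\pi\Z$. By Lemma \ref{lem:green}, the functions
\begin{equation}\label{eq:limitsep}
\cD_\pm(\tau)-\kappa_0(1-\cos\tau)
\end{equation}
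then have no double zero with $\tau\ne0$, and the one with the minus sign does not vanish at $0$. If $n\ge4$, take $\vartheta=\pi$. The following proposition completes the proof of the Main Theorem.

\begin{prop}
With this choice of $\vartheta$, the immersion $\Lambda$ is an embedding for all sufficiently late terms of the sequence.
\end{prop}

\begin{proof}
For small fixed $\delta>0$, call the part of a handle with $|x|\le\delta$ its \emph{core}. Different cores are disjoint, because the values of $\arg z_0$ at their centres differ by non-zero multiples of $2\pi/g$ modulo $2\pi$. Outside the cores, $\Lambda$ is parametrized by a map that is $O(c)$-close to $X_v$ in $C^2$ and commutes with the sign changes for $j\ge2$. By \eqref{eq:F}, each point of a core is within $O(c+\eps)$ of a point of $X_v$ near the foot on its own side. In this way every point of $\Lambda$ is assigned parameters $(t,\sigma)$.

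One observation is used twice. If a graph is moved by the rotations $\diag(1,\me^{\mi\lambda\varphi_1},\dots,\me^{\mi\lambda\varphi_n})$, then by Section \ref{sec:coords} its graphing function satisfies
\begin{equation}\label{eq:rot}
\partial_\lambda u_\lambda=\tfrac12\sum\varphi_j|z_j|^2 .
\end{equation}

\emph{Step 1: the cores are embedded for all small $\delta$.}
The lower sheet of $X_v$ is the graph of $u^-(x)=-u(-x)$. By Lemma \ref{lem:param} and \eqref{eq:asym}, the upper sheet is, up to $O(c)$ in $C^2$, the image of the lower sheet under the rotation with angles
\[
\varphi_j=\frac{\pi k}{k_jN}+2cL\,Y(e_j).
\]
The lower sheet is $O(c)$-close to a rotated copy of $\Lambda_a$, which is invariant under the flow of $\partial_t$. So this rotation may be replaced by a Hopf rotation composed with the rotation with angles $\varphi_j'=\varphi_j-\varphi_1(1+a_j)/(1+a_1)$. Here $\varphi_1'=0$, and $\varphi_j'>0$ for $j\ge2$ by \eqref{eq:signs} and statement 3 of Lemma \ref{lem:param}.

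The Hopf rotation adds a constant to the graphing function. For $j\ge2$ one has $|z_j|^2=x_j^2+(\partial_ju_\lambda)^2$ in \eqref{eq:rot}. The function $u_\lambda$ is even in $x_j$, with small Hessian at $0$ and bounded third derivatives. So $|\partial_ju_\lambda|$ and $|x\cdot\nabla\partial_ju_\lambda|$ are at most $|x_j|/2$ on a small fixed ball, and $x\cdot\nabla|z_j|^2\ge0$ there. The $O(c)$ remainder has zero gradient at the origin, because $u-u^-$ is even. Therefore, with $C$ independent of $\delta$,
\begin{equation}\label{eq:sep}
x\cdot\nabla(u-u^-)\ge-Cc|x|^2,\qquad\text{and}\qquad|u-u^--2u(0)|\le Cc|x|^2\ \text{ on the $x_1$-axis}.
\end{equation}

The graphing functions of the two ends $\pm s\ge3$ of the core differ by
\begin{equation}\label{eq:diff}
2F(x)+w(x)+w(-x)+\big(u-u^--2u(0)\big).
\end{equation}
By \eqref{eq:F} and \eqref{eq:sep}, applying $x\cdot\nabla$ to this gives at least $C^{-1}e(r)r^2-Ccr^{9/2-n}-Ccr^2$. This is positive for $|x|\le\delta$ if $\delta$ is small. So the two ends are disjoint. A point with $|s|\le3$ can only meet a point with $s$ bounded, and this is excluded by convergence to the embedded model $\cN_*$.

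\smallskip\emph{Step 2: phases.}
For an integer $i$ put $\varphi_j(t,i)=A_j(t+2\pi i)-A_j(t)$. Given $j$, write $i\equiv\nu k_j\pmod N$ with $|\nu|<N/2$. By Lemma \ref{lem:param} and \eqref{eq:asym},
\begin{equation}\label{eq:phase}
\varphi_j(t,i)\equiv\frac{\pi\nu}N+2cY(e_j)\big(\theta(t+2\pi\nu k_j)-\theta(t)\big)+O(c)\pmod\pi .
\end{equation}
The middle term is $O(cL)=O(1/N)$, and $c=o(1/N)$. If $j\ge2$ then $Y(e_j)>0$ and $\theta'\ge-L/T$. So the middle term either has the sign of $\nu$ or is $O(cLk|\nu|/T)=o(|\nu|/N)$. Hence
\begin{equation}\label{eq:gap}
|\sin\varphi_j(t,i)|\ge1/N\qquad\text{if }i\not\equiv0\pmod N\text{ and }j\ge2 .
\end{equation}
When $n\ge4$, this holds for $j=1$ too, by \eqref{eq:high}.

Suppose now that along a subsequence two distinct points of $\Lambda$ have the same image. Let $(t,\sigma)$ and $(t',\sigma')$ be their parameters. Assume first that $n\le3$ or that neither point is in a core. Then $X_v(t,\sigma)-X_v(t',\sigma')=O(c)$, so by \eqref{eq:X}, for some integer $i$,
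\begin{equation}\label{eq:coinc}
t'=t+2\pi i+O(c),\qquad\me^{\mi\varphi_j(t,i)}\sigma_j'=\sigma_j+O(c).
\end{equation}
If $i\equiv0\pmod N$, the parameters are $O(c)$ apart. This is impossible near the feet by Step 1, applied with $2\delta$, and elsewhere by $C^1$-closeness to a cylinder. So $i\not\equiv0\pmod N$.

\smallskip\emph{Step 3: the case $n\ge4$.}
Here \eqref{eq:gap} and \eqref{eq:coinc} would force $\sigma=o(1)$, which is absurd. So one point lies in a core, say in the half $s\ge0$, and by Step 1 the other lies in no core. Since $0\le F\le H$ and $w=o(H)$, the $u$-coordinate of the first point differs from $u(x)$ by at most $(1+o(1))H=(1+o(1))h/4$.

Relations \eqref{eq:coinc} hold with $O(\eps)$ in place of $O(c)$, and $\sigma$ is close to $e_1$. By \eqref{eq:phase} and \eqref{eq:high}, $i\equiv\nu k$ with $|\nu|\le CN^{1/2}$. Also $\nu\ne0$, since otherwise the second point would lie on the upper sheet with $|x|\le\delta$.

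Up to $O(c)$, the sheet through the second point is the image of the graph of $u$ under the rotation with angles $\pi\nu k/(k_jN)+o(1/N)$. These tend to zero and all have the sign of $\nu$. On $|x|\le\delta$ one has $|z_1|^2\ge(1-C\delta-o(1))/(1+a_1)$. So by \eqref{eq:rot}, the graphing function of this sheet differs from $u$ by at least $(1-C\delta-o(1))h/2$. This is a contradiction for small $\delta$.

\smallskip\emph{Step 4: the case $n\le3$.}
By \eqref{eq:gap} and \eqref{eq:coinc}, $\sigma_j=o(1)$ for $j\ge2$, and so $\sin\varphi_1=O(c)$. Exchanging the points if necessary, write $i\equiv\nu k$ with $1\le\nu<N/2$. By \eqref{eq:low} and \eqref{eq:phase},
\[
\varphi_1\equiv\frac{\pi(\nu-1)}N+2c|Y(e_1)|\big(L-\theta(t+2\pi\nu k)+\theta(t)\big)+O(c)\pmod\pi .
\]
Both main terms are non-negative, and their sum is at most $\pi/2+o(1)$. Hence $\nu=1$ and $\theta(t+2\pi k)-\theta(t)\ge L-O(1)$. This forces $t=-L/2+O(1)$ modulo $T$. Since $m_1$ is odd, after a period translation and passage to a subsequence,
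\[
(t+\pi k,\sigma)\to(t_0,\mp e_1),\qquad(t'-\pi k,\sigma')\to(t_0,\pm e_1).
\]
If $t_0=0$ and the upper sign holds, both points lie in a core, contrary to Step 1. So both points stay a definite distance from the feet. There, by parity, $z_j=\sigma_j\me^{\mi A_j}(|Z|^{-1}+O(c))$ for $j\ge2$. Now \eqref{eq:gap} forces $\sigma_j=\sigma_j'=0$ for all $j\ge2$.

The two points therefore lie on the Legendrian curves $\sigma=\pm e_1$ in $\Sph^3$. Parametrize these curves by $t=-\arg z_0$. Then $\frac{\dif}{\dif t}\arg z_1=|z_0|^2/|z_1|^2$, so an intersection is a double zero, modulo $\pi$, of the difference of the two functions $\arg z_1$. On these curves $\arg z_1\equiv a_1t+2\hat v+o(c)$ in $C^1$. Here $\hat v=v+(1+a_1)W$, with $W$ from \eqref{eq:S} extended symmetrically. Using $\hat v\circ\iota=-\hat v$, the difference is
\[
D_\pm(t)=\frac\pi N+2\hat v(\pi k+t,\pm e_1)+2\hat v(\pi k-t,\pm e_1)+o(c),
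\]
and it has a double zero at a point tending to $t_0$.

It remains to find the limit of $D_\pm/c$, which is locally bounded by \eqref{eq:low}. Use $v=\cG S+o(c)$. Near $t=0$ the kernel \eqref{eq:kernel} converges to a fundamental solution of $\cL$ at $a_*$. Near $t=L$, after subtracting a constant multiple of $R$, it converges to a solution of the homogeneous equation. In the latter limit the terms $\Gamma$ and $\Gamma_1$ give odd functions of $t-L$, because $\omega_1L\in\pi\Z$, and the last term of \eqref{eq:kernel} disappears.

Now insert Lemma \ref{lem:force}. At the upper foot, the term $\cJ W_\infty$ cancels the contribution of $W$ to $\hat v$. At the lower foot it contributes nothing. Put $\tau=\omega_*t$. Modulo $t$-independent elements of $V$ and functions odd in $t$, the function $\hat v(\pi k+t,\sigma)/c$ therefore converges, locally in $C^1$ away from the foot, to
\[
-\frac{C_n}{2\omega_*}\Big[\sum_ld_lP_l(\sigma)G_l(\tau)-\cot\tfrac\vartheta2\,\cos\tau+\sin(1+\tau)+\cot\tfrac\vartheta2\,\cos(1+\tau)\Big].
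\]
The last three terms have even part $-\kappa_0\cos\tau$. Elements of $V$ take equal values at $\pm e_1$. So along a subsequence,
\[
\frac{\omega_*}{2C_nc}D_\pm(t)\longrightarrow\cD_\pm(\tau)-\kappa_0(1-\cos\tau)+C'
\]
with the same constant $C'$ for both signs.

On the $x_1$-axis the separation \eqref{eq:diff} is $O(c|x|)$, by \eqref{eq:F} and \eqref{eq:sep}. So the limit of $D_+/c$ tends to zero as $t\to0$, and $C'=0$. Hence one of the functions \eqref{eq:limitsep} has a double zero at $\omega_*t_0\ne0$, or else $t_0=0$ and $\cD_-(0)=0$. The first alternative contradicts the choice of $\vartheta$, and the second contradicts Lemma \ref{lem:green}.
\end{proof}

\small
\begin{thebibliography}{99}

\bibitem{av} M. S. Agranovich and M. I. Vishik, \emph{Elliptic problems with a parameter and parabolic problems of general type}, Russian Math. Surveys \textbf{19} (1964).

\bibitem{ac} H. Anciaux and I. Castro, \emph{Construction of Hamiltonian-minimal Lagrangian submanifolds in complex Euclidean space}, arXiv:0906.4305.

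\bibitem{acr} H. Anciaux, I. Castro and P. Romon, \emph{Lagrangian submanifolds foliated by $(n-1)$-spheres in $\R^{2n}$}, arXiv:math/0401372.

\bibitem{but} A. Butscher, \emph{Equivariant gluing constructions of contact stationary Legendrian submanifolds in $\Sph^{2n+1}$}, Calc. Var. Partial Differential Equations \textbf{35} (2009); arXiv:math/0608275.

\bibitem{clu} I. Castro, H. Li and F. Urbano, \emph{Hamiltonian-minimal Lagrangian submanifolds in complex space forms}, Pacific J. Math. \textbf{227} (2006).

\bibitem{gs} I. C. Gohberg and E. I. Sigal, \emph{An operator generalization of the logarithmic residue theorem and the theorem of Rouch\'e}, Math. USSR Sb. \textbf{13} (1971).

\bibitem{hk1} M. Haskins and N. Kapouleas, \emph{Special Lagrangian cones with higher genus links}, Invent. Math. \textbf{167} (2007).

\bibitem{hk2} M. Haskins and N. Kapouleas, \emph{Twisted products and $SO(p)\times SO(q)$-invariant special Lagrangian cones}, arXiv:1005.1419.

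\bibitem{hr} F. H\'elein and P. Romon, \emph{Hamiltonian stationary tori in the complex projective plane}, arXiv:math/0310095.

\bibitem{hop} S. Heller, C. Ouyang and F. Pedit, \emph{Embedded special Legendrian surfaces in $\Sph^5$}, arXiv:2604.21521.

\bibitem{joy} D. Joyce, \emph{Constructing special Lagrangian $m$-folds in $\C^m$ by evolving quadrics}, Math. Ann. \textbf{320} (2001).

\bibitem{kap} N. Kapouleas, \emph{Minimal surfaces in the round three-sphere by doubling the equatorial two-sphere, I}, J. Differential Geom. \textbf{106} (2017).

\bibitem{ky} N. Kapouleas and S.-D. Yang, \emph{Minimal surfaces in the three-sphere by doubling the Clifford torus}, Amer. J. Math. \textbf{132} (2010).

\bibitem{law} G. Lawlor, \emph{The angle criterion}, Invent. Math. \textbf{95} (1989).

\bibitem{lw} Y.-I. Lee and M.-T. Wang, \emph{Hamiltonian stationary cones and self-similar solutions in higher dimension}, Trans. Amer. Math. Soc. \textbf{362} (2010).

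\bibitem{lm} R. Lockhart and R. McOwen, \emph{Elliptic differential operators on noncompact manifolds}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{12} (1985).

\bibitem{mar} S. P. Marshall, \emph{Deformations of special Lagrangian submanifolds}, D.Phil. thesis, Oxford, 2002.

\bibitem{mir} A. E. Mironov, \emph{On new examples of Hamiltonian-minimal and minimal Lagrangian submanifolds in $\C^n$ and $\cp^n$}, arXiv:math/0309128.

\bibitem{mp} A. Mironov and T. Panov, \emph{Intersections of quadrics, moment-angle manifolds, and Hamiltonian-minimal Lagrangian embeddings}, arXiv:1103.4970.

\bibitem{oh} Y.-G. Oh, \emph{Volume minimization of Lagrangian submanifolds under Hamiltonian deformations}, Math. Z. \textbf{212} (1993).

\bibitem{ps} G. P\'olya and G. Szeg\H{o}, \emph{Problems and Theorems in Analysis II}, Springer, 1976.

\bibitem{sw} R. Schoen and J. Wolfson, \emph{Minimizing area among Lagrangian surfaces: the mapping problem}, J. Differential Geom. \textbf{58} (2001).

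\bibitem{wei} A. Weinstein, \emph{Symplectic manifolds and their Lagrangian submanifolds}, Adv. Math. \textbf{6} (1971).

\end{thebibliography}

\end{document}
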